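\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\t{{\mathcal T}}
\def\sk{{\mathcal S}}
\def\uu{{\mathcal U}}
\def\g{{\mathcal G}}
\def\ve{\varepsilon}

\title{Covering the four-dimensional torus\\ by tree-indexed random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider simple random walk on $(\Z/N\Z)^4$ indexed by a critical
Galton--Watson tree with finite offspring variance $\sigma^2$, conditioned to
have $n$ vertices. We prove that the threshold for covering the torus is
$n\sim(16\sigma^2/\pi^2)N^4(\log N)^2$. When $n$ is a fraction $a<1$ of this
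threshold, $N^{4(1-a)+o(1)}$ sites remain unvisited. This settles the
critical case of a problem solved by Zhu in dimensions five and higher. The main
tool is subordination of the tree, in the sense of Le Gall, by means of the past
minimum of the distance to a site.
\end{abstract}

\section{Introduction}

Covering problems are most delicate in the critical dimension, where the visits
to two sites are correlated through all intermediate scales. For ordinary random
walk this dimension is two, and Dembo, Peres, Rosen and Zeitouni \cite{DPRZ}
proved that the time needed to cover $(\Z/N\Z)^2$ is asymptotic to
$(4/\pi)N^2(\log N)^2$. For random walk indexed by a critical tree, the critical
dimension is four. The purpose of this article is to solve the covering
problem in that case.

Let us describe the model. We fix a probability measure $\mu$ on $\Z_+$ with mean
$1$ and variance $\sigma^2\in(0,\infty)$, and we let $\t$ be, under $\P$, a
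Galton--Watson tree with offspring distribution $\mu$. Each vertex $u$ of $\t$ has
a position $Z_u$ in the torus $\T_N=(\Z/N\Z)^4$. The root is at $0$, and the
increments along the edges are independent steps of simple random walk. We are
interested in the set of unvisited sites
$$\uu=\T_N\setminus\{Z_u:u\in\t\}$$
under the measure $\P_n=\P(\cdot\mid\#\t=n)$. Here $n$ depends on $N$, and it is
always understood that $\P(\#\t=n)>0$. We set
$$t_N=\frac{16\,\sigma^2}{\pi^2}\,N^4(\log N)^2.$$

\begin{theorem}
\label{cover}
Let $\ve\in(0,1)$. As $N\to\infty$, the probability $\P_n(\uu=\varnothing)$ tends to $1$ if
$n\geq(1+\ve)t_N$, and tends to $0$ if $n\leq(1-\ve)t_N$.
\end{theorem}

The closest earlier result is due to Zhu \cite{ZhuT}, who showed that in dimension
$d\geq5$ the threshold is $N^d\log(N^d)$ divided by the branching capacity of a
point. In dimension four, the size of the range was found by Le Gall and Lin
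\cite{LGL} and by Zhu \cite{Zhu}, and the latter paper also gives the
probability of visiting a distant site. Unusually large local times are studied by
Angel, Hutchcroft and J\'arai \cite{AHJ}. Berestycki, Hutchcroft and Jego
\cite{BHJ} determine the dimension of the thick points of critical branching
Brownian motion in $\R^4$ and stress the analogy with planar Brownian motion. To our
knowledge, the covering threshold in dimension four was not known.

We also obtain the number of sites that remain below the threshold. The
next statement is the counterpart of the count of late points of planar random walk
\cite{DPRZ2}.

\begin{theorem}
\label{late}
Suppose that $n/t_N\to a\in(0,1)$. Then, in probability under $\P_n$,
$$\frac{\log\#\uu}{\log N}\longrightarrow 4(1-a).$$
\end{theorem}

Our approach comes from Le Gall's work \cite{LG} on subordination. Given a function
$g$ on a tree, nondecreasing along ancestral lines, the subordinate tree is
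obtained by measuring heights with $g$ and contracting the parts where $g$ is
constant. Le Gall takes for $g$ the past maximum of linear Brownian motion indexed
by the Brownian tree. He shows that the subordinate tree inherits a branching
property, so that it is a L\'evy tree. He then reads its branching mechanism
$\psi$ from the equation $w'=-\psi(w)$ satisfied by the tail $w$ of its height, which is a
hitting probability. See \cite{RR,AM} for later work on subordinate trees.

The following computation will not be used in the proofs, but it explains them.
Consider Brownian motion in $\R^4$ indexed by the Brownian tree, started on the
unit sphere, and let $g$ be the past maximum of $-\log|Z|$. Scaling and rotation
invariance again provide a branching property. The function
$v(z)=|z|^{-2}w(\log|z|)$ solves $\Delta v=4v^2$, which means that $w''-2w'=4w^2$.
The mechanism should therefore satisfy
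$$\psi(w)\psi'(w)+2\psi(w)=4w^2.$$
For large $w$, this gives back the mechanism $\sqrt{8/3}\,w^{3/2}$ of \cite{LG}.
For small $w$, it gives $\psi(w)\sim2w^2$. Thus, over many scales, the generation
sizes of the subordinate tree behave like a Feller diffusion, as do the excursion
counts of planar Brownian motion around a point. The branching process of rescaled
radial exit measures was used in dimensions two and three by Hong, Mytnik and
Perkins \cite{HMP}, and the radial equation in dimension four is analyzed in depth
in \cite{BHJ}.

We prove a lattice version of this picture (Theorem \ref{flow}), which is accurate
enough to estimate polynomially small probabilities. A site is unvisited when the
corresponding subordinate forest becomes extinct. The second moment of $\#\uu$ is too large
to be useful, because an early decline of this forest leaves many neighboring
sites unvisited together. We therefore count only those sites whose subordinate
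forest has no unusually small generation. Truncated second moments are also the basis of
\cite{DPRZ}, and the use of a bounded number of scales follows Kistler \cite{Kis}.
To improve the resulting probability, we repeat the experiment in many distant
boxes, as is done in the plane in \cite{CGPV}.

Here is the plan. Section 2 cuts the tree into a thin skeleton and independent
subcritical trees, which we call bushes. Section 3 studies the subordinate tree of a
bush. Section 4 contains the second moment argument, for an arbitrary family of
bushes. Sections 5 and 6 give respectively the upper and the lower bound on $\#\uu$,
from which both theorems follow.

\section{Skeleton and bushes}

The letters $c,C$ stand for positive constants that do not depend on $N$ and may change
from line to line. Limits are taken as $N\to\infty$. For $z\in\T_N$, we
write $|z|$ for the smallest Euclidean norm of a representative of $z$. The
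transition operator of simple random walk on $\T_N$ is denoted by $Q$.

We will use three classical facts. First (see e.g.\ \cite{Jan}), whenever
$\P(\#\t=k)>0$,
\begin{equation}
\label{size}
c\,k^{-3/2}\leq\P(\#\t=k)\leq C\,k^{-3/2}.
\end{equation}
Second, $\#\t$ is in the normal domain of attraction of a stable law with index
$1/2$. By the local limit theorem \cite[Theorem 4.2.1]{IL}, independent copies
$\t_1,\ldots,\t_j$ of $\t$ satisfy
\begin{equation}
\label{anti}
\sup_k\P(\#\t_1+\cdots+\#\t_j=k)\leq C\,j^{-2}.
\end{equation}
Third, under $\P_n$, the graph distance between two independent uniform vertices,
divided by $\sqrt n$, converges in distribution to a positive random variable as
$n\to\infty$ \cite{Ald}.

Let $L=L(N)$ be a length scale with $\sqrt N\leq L\leq N/4$, and set
$$\Lambda=\log L,\qquad R=L\Lambda^{-4}.$$
We mark the vertices of $\t$ independently with probability $L^{-4}$. The {\it
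skeleton} $\sk$ consists of the marked vertices and their ancestors. The connected
components of $\t\setminus\sk$ are the {\it bushes}. Let $K$ be their number, and
let $z_1,\ldots,z_K$ be the positions of their roots, in lexicographical order. We
write $\g$ for the $\sigma$-field generated by the skeleton, the roots of the
bushes, and the positions of all these vertices.

Let $f$ be the generating function of $\mu$. The probability
$q=\P(\sk=\varnothing)$ solves $q=(1-L^{-4})f(q)$, so that
$1-q\sim\sqrt2\,\sigma^{-1}L^{-2}$. Under $\P$ and given $\g$, the bushes are
independent copies of $\t$ conditioned to have no mark. They are thus Galton--Watson
trees with generating function $f(qs)/f(q)$, and they carry independent walks
started at $z_1,\ldots,z_K$. We write $\mathbf P_z$ for the law of a single bush started at $z$.
The mean offspring number $m$ and the mean size $b$ of a bush satisfy
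$$m=(1-L^{-4})f'(q),\qquad cL^2\leq b=\frac1{1-m}\leq CL^2.$$

The mean number of visits to $0$ under $\mathbf P_z$ is
$$G(z)=\sum_{k\geq0}m^kQ^k(z,0),$$
and $G=\mathbf 1_{\{0\}}+mQG$. We have
\begin{equation}
\label{green}
G(z)\leq\frac{C}{1+|z|^2}\ \hbox{ on }\T_N,\qquad
G(z)\sim\frac{2}{\pi^2|z|^2}\ \hbox{ when }|z|\to\infty\hbox{ and }\frac{|z|}{L}\to0.
\end{equation}
Indeed, the Green function of simple random walk on $\Z^4$ has these
asymptotics \cite[Chapter 4]{LL}. Gaussian bounds show that $Q^k(z,0)$ differs by
at most $CN^{-4}$ from the kernel on $\Z^4$, which gives a total error of at most
$CbN^{-4}\leq CN^{-2}$. Finally, the times $k\geq A|z|^2$ contribute at most
$C/(A|z|^2)$ on $\Z^4$, and $m^k\to1$ for the other times when $A$ is fixed and $|z|/L\to0$.

We set
$$U(x)=\sum_{i=1}^KG(z_i-x),\qquad\hbox{so that}\quad\sum_{x\in\T_N}U(x)=Kb.$$
If $h$ is a function on $\T_N$, we let $S_h$ be the sum of $h(Z_u)$ over all
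$u\in\t\setminus\sk$. Then $\E[S_h\mid\g]=\langle h,U\rangle=\sum_xh(x)U(x)$.

\begin{lemma}
\label{expo}
If $0\leq h\leq1$ and $|\theta|\leq L^{-4}/2$,
$$\E[e^{\theta S_h}\mid\g]\leq\exp\big(\theta\langle h,U\rangle+C\theta^2L^4Kb\big).$$
\end{lemma}

\proof By \eqref{size}, the size $\xi$ of a bush is equal to $k$ with
probability at most $Ck^{-3/2}e^{-k/L^4}$. The mean of $\xi^2e^{|\theta|\xi}$ is
therefore at most $CL^6\leq CL^4b$. It remains to apply the bound
$e^y\leq1+y+y^2e^{|y|}$ to the contribution of each bush. \endproof

To pass from $\P$ to $\P_n$, we will often use the following consequence of
\eqref{size}. If $\bar n\geq n$ and $\bar n\geq c\,t_N$, then
\begin{equation}
\label{transfer}
\frac{N^4\exp(-c\,\bar n/N^4)}{\P(\#\t=n)}\longrightarrow0.
\end{equation}

\begin{lemma}
\label{skeleton}
Let $\delta\in(0,1)$, and suppose that $\bar n\geq n$ and $\bar n\geq c\,t_N$. With
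$\P_n$-probability tending to $1$,
$$Kb\leq(1+\delta)\bar n\qquad\hbox{and}\qquad\#\sk\leq C\bar n/L^2.$$
\end{lemma}

\proof Apply Lemma \ref{expo} with $h=1$ and with $\theta$ a small negative
multiple of $L^{-4}$. On the event $\{Kb>(1+\delta)\bar n\}$, we get
$\P(S_1\leq\bar n\mid\g)\leq\exp(-c\bar n/L^4)$. Since $S_1\leq\#\t$, the first
bound follows from \eqref{transfer}.

Under $\P(\cdot\mid\sk\neq\varnothing)$, explore the vertices of $\sk$ in
lexicographical order. The pairs formed by their numbers of children in $\sk$ and
outside $\sk$ are given by an i.i.d.\ sequence. Choose $k\geq2$ with $\mu(k)>0$. Each explored
vertex has a child outside $\sk$ with probability at least $\mu(k)q^{k-1}$, which
is bounded away from $0$. Hence $\P(\#\sk\geq j,\,K\leq cj)\leq e^{-cj}$ for a small $c$
and all $j\geq1$. Taking for $j$ a large multiple of $\bar n/L^2$, we
deduce the second bound from the first one and \eqref{transfer}. \endproof

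\section{Subordination by the distance to a point}

Consider a bush started at $z$, and a site $x\neq z$. The function
$$g(u)=\max\Big\{\log\frac{|z-x|}{|Z_w-x|}:\ w\hbox{ is an ancestor of }u\hbox{, or }w=u\Big\}$$
takes values in $[0,\infty]$ and is nondecreasing along ancestral lines. We form
the subordinate tree by assigning to each edge the corresponding increment of $g$
as its length, and by contracting the edges along which $g$ is constant. Its height is
finite if and only if $x$ is not visited.

Let $1\leq r<|z-x|$. The points of the subordinate tree at height $\log(|z-x|/r)$
correspond to the vertices $u$ such that $|Z_u-x|\leq r$ and no strict ancestor of $u$ has
this property. We call them the {\it entrance vertices} at radius $r$. They satisfy
$r-1<|Z_u-x|\leq r$. Whether a vertex is an entrance vertex depends only on the
positions along its ancestral line. This gives the {\it branching property}: if we
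reveal the bush except for the strict descendants of the entrance vertices, the
subtrees rooted at these vertices are conditionally independent bushes.

For $\rho\in(0,1)$, we normalize the size of the generation corresponding to
$r=L^\rho$ by setting
$$X_\rho(x)=\frac{\#\{\hbox{entrance vertices at radius }L^\rho\}}{2\sigma^2L^{2\rho}\Lambda^2}.$$
We also set
$$p(z)=\mathbf P_z(0\hbox{ is visited}),\qquad F=\frac{\pi^2}{4\sigma^2\Lambda},\qquad
\kappa_\rho(s)=\frac{s}{1+(1-\rho)s}.$$
Notice that $\kappa_\rho(s)$ is the value at time $1-\rho$ of the solution of
$\kappa'=-\kappa^2$ started at $s$. Part (ii) of the next theorem thus says that
the branching mechanism of the subordinate tree is asymptotically quadratic.

\begin{theorem}
\label{flow}
{\rm(i)} Uniformly in $|z|\geq R$, we have $p(z)\sim FG(z)$. Moreover, for every
$\ve>0$, there exists $r_0$ such that, for $N$ large and $r_0\leq|z|\leq R$,
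$$\big|\,2\sigma^2|z|^2\log|z|\;p(z)-1\,\big|\leq\ve.$$
{\rm(ii)} Fix $\rho\in(0,1)$ and $s>0$. Uniformly in $|z|\geq R$,
$$1-\mathbf E_z\big[L^{-sX_\rho(0)}\big]\sim\kappa_\rho(s)\,F\,G(z).$$
\end{theorem}

At bounded distances, we rely on the following theorem of Zhu \cite{Zhu}. If
$p_\infty(z)$ is the probability that simple random walk on $\Z^4$ indexed by the
unconditioned tree $\t$ and started at $z$ visits $0$, then
\begin{equation}
\label{zhu}
p_\infty(z)\sim\frac1{2\sigma^2|z|^2\log|z|}\qquad\hbox{as }|z|\to\infty.
\end{equation}
For each fixed $z$, we have $p(z)\to p_\infty(z)$. Indeed, the first $k$ generations of a
bush converge in distribution to those of $\t$, and the later generations visit $0$
with probability at most $C/k+C/N^2$.

\medskip
\noindent{\it Proof of Theorem \ref{flow}.} For $t\in[0,1]$, set
$\Phi(t)=1-f(q(1-t))/f(q)$. Extend $\Phi$ to a continuous function on $\R$ that is constant on each
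side of $[0,1]$. Then $\Phi$ is nondecreasing and $m$-Lipschitz. Since $f''$ is
continuous on $[0,1]$ and $f''(1)=\sigma^2$, Taylor's formula gives
\begin{equation}
\label{Phi}
mt-Ct^2\leq\Phi(t)\leq mt\ \hbox{ on }[0,1],\qquad
mt-\Phi(t)\sim\frac{\sigma^2}2t^2\ \hbox{ as }t\downarrow0,\ N\to\infty.
\end{equation}

We will use a comparison principle. Let $D\subset\T_N$, and suppose that
$V\leq\Phi(QV)$ and $V'\geq\Phi(QV')$ on $D$. If $V\leq V'$ at the sites outside
$D$ that have a neighbor in $D$, then $V\leq V'$ on $D$. This holds because the maximum of
$(V-V')^+$ over $D$ is at most $m$ times itself. In particular, any positive multiple of
$G$ may serve as $V'$ when $0\notin D$.

Fix a small $\eta>0$. We treat both parts together, with the following notation.
In case (i), we let $r$ be a large constant depending on $\eta$, and
$$v=p,\qquad\tau(z)=\log|z|,\qquad\kappa=1.$$
In case (ii), where constants may depend on $\rho$ and $s$, we let $r=L^\rho$, and
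$$v(z)=1-\mathbf E_z[L^{-sX_\rho(0)}],\qquad
\tau(z)=\frac\Lambda s+\log\frac{|z|}r,\qquad\kappa=\kappa_\rho(s),$$
with the convention that the root is the only entrance vertex if $|z|\leq r$. In
both cases, a decomposition at the first generation gives $v=\Phi(Qv)$ on
$\{|z|>r\}$. We will compare $v$ with
$$W(z)=\frac1{2\sigma^2|z|^2\tau(z)}.$$
For $N$ large, we have
\begin{equation}
\label{inner}
(1-\eta)W\leq v\leq(1+\eta)W\qquad\hbox{on }\{r-1<|z|\leq r\}.
\end{equation}
In case (i) this follows from \eqref{zhu}. In case (ii) it follows from the fact that
$v=1-\exp(-s/(2\sigma^2r^2\Lambda))$ on this set.

\smallskip
\noindent{\it First step: the radial equation.} Let $D=\{r<|z|\leq L\}$. In $\R^4$,
the Laplacian of $|z|^{-2}w(\log|z|)$ is $|z|^{-4}(w''-2w')(\log|z|)$. The fourth
derivatives of $W$ are $O(|z|^{-6}\tau^{-1})$. Since $Q-I$ agrees with $\Delta/8$
up to terms of order four, we get, on $D$,
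$$QW-W=\frac{\sigma^2}2\,W^2\Big(1+O\Big(\frac1\tau+\frac\tau{|z|^2}\Big)\Big).$$
The error term and $W$ itself are as small as we wish, uniformly on $D$, provided
that $N$ is large and, in case (i), that $r$ is large. By \eqref{Phi} and the bound
$1-m\leq CL^{-2}$, it follows that, on $D$,
\begin{align}
\label{super}
\Phi((1+\eta)QW)&\leq(1+\eta)W,\\
\label{sub}
\Phi((1-\eta)QW)&\geq(1-\eta)W+c\,\eta\,W^2-CL^{-2}W.
\end{align}

\noindent{\it Second step: the upper bound on $D$.} Let $v^*=\max\{v(z):|z|>L\}$.
By \eqref{super} and the Lipschitz property, $V'=(1+\eta)W+v^*$ satisfies
$V'\geq\Phi(QV')$ on $D$. Using \eqref{inner}, we obtain
\begin{equation}
\label{upperD}
v\leq(1+\eta)W+v^*\qquad\hbox{on }D.
\end{equation}
We claim that $v^*\leq C/(L^2\Lambda)$. In case (ii), \eqref{inner} and
\eqref{green} give $v\leq CG/\Lambda$ on $\{r-1<|z|\leq r\}$. This bound
extends to $\{|z|>r\}$ by comparison, and the claim follows. In case (i), we first have
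$v\leq G$, so that $v^*\leq CL^{-2}$. Then \eqref{upperD} gives $v\leq CG/\Lambda$ on
$\{\sqrt L-1<|z|\leq\sqrt L\}$, and we conclude in the same way.

\smallskip
\noindent{\it Third step: the lower bound on $D$.} To compensate for the last term of
\eqref{sub}, set
$$k(z)=\frac A{L^2\Lambda}\Big(1+\log\frac L{|z|}\Big),\qquad V=(1-\eta)W-k,$$
where $A$ is a large constant. Since $\Delta\log|z|=2|z|^{-2}$, we have
$0\leq Qk\leq k-A/(5L^2\Lambda|z|^2)$ on $D$. Hence,
$$\Phi(QV)\geq\Phi((1-\eta)QW)-Qk\geq V+c\,\eta\,W^2-CL^{-2}W+\frac A{5L^2\Lambda|z|^2}.$$
If $|z|\leq\sqrt L$, then $W\geq c/(L\Lambda)$, and the negative term is dominated by
$c\eta W^2$. If $|z|>\sqrt L$, then $W\leq C/(\Lambda|z|^2)$, and it is dominated by
the last term when $A$ is large. So $V\leq\Phi(QV)$ on $D$. For large $A$, we also have
$V\leq0$ on $\{L<|z|\leq L+1\}$. We conclude that $v\geq V$ on $D$.

Set $R'=L\Lambda^{-1/4}$. Since $\tau\leq C\Lambda$, both $v^*$ and $k$ are $o(W)$
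uniformly on $\{r<|z|\leq R'\}$. We have thus proved that
$$(1-2\eta)W\leq v\leq(1+2\eta)W\qquad\hbox{on }\{r<|z|\leq R'\},$$
which gives the second assertion of (i). When $R\leq|z|\leq R'$, we have
$\tau(z)=\Lambda/\kappa+O(\log\Lambda)$, so that $W\sim\kappa FG$ by \eqref{green}.
Therefore
\begin{equation}
\label{middle}
(1-3\eta)\kappa FG\leq v\leq(1+3\eta)\kappa FG\qquad\hbox{on }\{R\leq|z|\leq R'\}.
\end{equation}

\noindent{\it Fourth step: large distances.} The upper bound in \eqref{middle}
extends to $\{|z|>R'\}$ by comparison. For the lower bound, we now take
$$V=(1-4\eta)\kappa FG+A\,bF^2G^2,$$
with a new large constant $A$. On $\{|z|>R'-1\}$, we have $bFG=O(\Lambda^{-1/2})$.
So, for $N$ large, $V\leq(1-3\eta)\kappa FG$ on this set. On $\{|z|>R'\}$, we have $mQG=G$ and
$mQ(G^2)\geq m(QG)^2=G^2/m$. It follows that
$$mQV\geq V+AF^2G^2,\qquad 0\leq QV\leq\kappa FG/m.$$
By \eqref{Phi}, we get $\Phi(QV)\geq V$ on $\{|z|>R'\}$ if $A$ is large. Comparison and
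\eqref{middle} then give $v\geq(1-4\eta)\kappa FG$ on this set. Since $\eta$ was
arbitrary, the theorem is proved. \hfill$\square$

\medskip
Part (i), together with \eqref{green} and the convergence of $p(z)$ to
$p_\infty(z)>0$, gives two bounds that hold uniformly on the whole torus:
\begin{equation}
\label{global}
(1-o(1))\,FG(z)\leq p(z)\leq\frac C{(1+|z|^2)\log(2+|z|)}.
\end{equation}

We will also need to know that a bush started at an entrance vertex seldom visits two
given sites.

\begin{lemma}
\label{two}
Let $x,y,z\in\T_N$ and $d=|x-y|$. If $2\leq d\leq r/4$ and $r-1<|z-x|\leq r$, then
$$\mathbf P_z(x\hbox{ and }y\hbox{ are visited})\leq\frac{C\log(r/d)}{r^2(\log d)^2},$$
where $C$ depends only on $\mu$.
\end{lemma}

\proof Consider the last common ancestor of a vertex at $x$ and a vertex at $y$.
Either it is one of these two vertices, or it has two distinct children whose
subtrees visit $x$ and $y$ respectively. The probability is thus at most
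$$\big(G(z-x)+G(z-y)\big)\,p(x-y)+C\sum_{w\in\T_N}G(z-w)\,Qp(w-x)\,Qp(w-y).$$
We use \eqref{green} and the upper bound in \eqref{global}, which also holds for $Qp$. The first
term is at most $Cr^{-2}d^{-2}$. The sites $w$ within distance $d/2$ of $x$ or of $y$
contribute at most
$$\frac C{r^2}\times\frac{d^2}{\log d}\times\frac1{d^2\log d}.$$
For all other sites, $|w-y|\geq|w-x|/3$, and the summand is at most
$CG(z-w)|w-x|^{-4}(\log d)^{-2}$. The sum of $G(z-w)|w-x|^{-4}$ is at most
$Cr^{-2}\log(r/d)$ over $\{d/2<|w-x|\leq r/2\}$, and at most $Cr^{-2}$ over
$\{|w-x|>r/2\}$. \endproof

\section{Sites avoided by independent bushes}

In this section, $z_1,\ldots,z_K$ are arbitrary deterministic sites, and we consider,
under a probability measure $\mathbf P$, independent bushes started at these sites. We
say that $x$ is {\it free} if no bush visits $x$. The notation $X_\rho(x)$ now refers to
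the sum over all bushes, and we set
$$\alpha(x)=\frac{F\,U(x)}\Lambda=\frac{\pi^2\,U(x)}{4\sigma^2\Lambda^2}.$$
Suppose that $\alpha(x)\leq4$ and that $|z_i-x|\geq R$ for every $i$. By taking
a product over the bushes in Theorem \ref{flow}, we get, for fixed $\rho$ and $s$,
\begin{equation}
\label{laplace}
\mathbf P(x\hbox{ is free})=L^{-\alpha(x)+o(1)},\qquad
\mathbf E\big[L^{-sX_\rho(x)}\big]=L^{-\alpha(x)\kappa_\rho(s)+o(1)},
\end{equation}
uniformly in $x$ and in $z_1,\ldots,z_K$.

\begin{proposition}
\label{second}
There is a constant $C_0$, depending only on $\mu$, such that the following holds for
every integer $J\geq3$, when $N$ is large. Let $\beta\leq4$, and let $A\subset\T_N$ have diameter
at most $L^{1-1/J}/\Lambda$ and cardinality at least $L^{4-5/J}$. Assume that
$\alpha(x)\leq\beta$ and $\min_i|z_i-x|\geq R$ for every $x\in A$. Then
$$\mathbf P\big(A\hbox{ contains at least }L^{4-\beta-C_0/J}\hbox{ free sites}\big)\geq L^{-C_0/J}.$$
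\end{proposition}

\proof In this proof, the constants $C$ do not depend on $J$. We can find
$\alpha_0\in[0,\beta]$ and a subset $A'$ of $A$, with $\#A'\geq\#A/(5J)$, on which
$\alpha_0\leq\alpha\leq\alpha_0+1/J$. For $x\in A'$, let $E_x$ be the event where $x$ is free and
\begin{equation}
\label{barrier}
X_\rho(x)\geq\alpha(x)\rho^2-J^{-2}\qquad\hbox{for every }\rho\in\Big\{\frac1J,\ldots,\frac{J-1}J\Big\}.
\end{equation}
Let $M$ be the number of sites $x\in A'$ such that $E_x$ holds.

We first check that \eqref{barrier} is typical for a free site. Fix $x$ and $\rho$,
and write $\alpha=\alpha(x)$ and $X=X_\rho(x)$. By the branching property and Theorem
\ref{flow}(i), the conditional probability that $x$ is free, given the entrance
vertices at radius $L^\rho$ and their positions, is $L^{-(1+o(1))X/\rho}$. Using \eqref{laplace}, we get, for every
fixed $t>0$,
\begin{align*}
\mathbf P(x\hbox{ is free},\,X<\alpha\rho^2-J^{-2})
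&\leq L^{t(\alpha\rho^2-J^{-2})+o(1)}\,\mathbf E\big[L^{-(t+1/\rho)X}\big]\\
&=L^{t(\alpha\rho^2-J^{-2})-\alpha\kappa_\rho(t+1/\rho)+o(1)}.
\end{align*}
We have $\kappa_\rho(1/\rho)=1$, $\kappa'_\rho(1/\rho)=\rho^2$ and
$|\kappa''_\rho|\leq2$. The last exponent is therefore at most
$-\alpha-tJ^{-2}+4t^2+o(1)$. Taking $t=J^{-2}/8$ and comparing with \eqref{laplace},
we see that $\mathbf P(E_x)\sim\mathbf P(x\hbox{ is free})$, uniformly in $x\in A'$. In particular,
\begin{equation}
\label{first}
\mathbf E[M]\geq L^{4-\alpha_0-7/J}.
\end{equation}

Next, let $x,y\in A'$. Let $j\geq1$ be the smallest integer such that
$|x-y|\leq L^{j/J}/\Lambda$, and note that $j\leq J-1$. Suppose that $j\geq2$, and set
$\rho=j/J$, $r=L^\rho$ and $d=|x-y|$. For $N$ large, we have $\log(r/d)\leq2\Lambda/J$ and
$\log d\geq j\Lambda/(3J)$. If $r-1<|z-x|\leq r$, then $|z-y|\sim r$. Theorem
\ref{flow}(i) and Lemma \ref{two} thus give
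$$\mathbf P_z(y\hbox{ is visited and }x\hbox{ is not})\geq\gamma,\qquad\hbox{where }
\gamma=\frac{(1-C/j)^+}{2\sigma^2r^2\log r}.$$
It follows that a bush started at $z$ avoids both sites with probability at most
$e^{-\gamma}(1-p(z-x))$. Any visit to $x$ or to $y$ occurs in the subtree of an entrance
vertex at radius $r$ around $x$. Under \eqref{barrier}, the product of $\gamma$ and
the number of these vertices is
$$(1-C/j)^+\,\frac{X_\rho(x)}\rho\,\Lambda\geq(\alpha_0\rho-C/J)\,\Lambda.$$
The branching property now yields
$$\mathbf P(E_x\cap E_y)\leq L^{-\alpha_0\rho+C/J}\,\mathbf P(x\hbox{ is free}).$$
This bound is trivially true for $j=1$ as well, if $C\geq4$.

For given $x$ and $j$, there are at most $L^{4\rho}$ possible sites $y$, and
$(4-\alpha_0)\rho\leq4-\alpha_0$. Summing over $y$, $j$ and $x$, we obtain
$$\mathbf E[M^2]\leq2J\,L^{4-\alpha_0+C/J}\,\mathbf E[M].$$
By \eqref{first} and the Paley--Zygmund inequality, the event
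$\{M\geq\mathbf E[M]/2\}$ has probability at least $L^{-C/J}$. Since
$\alpha_0\leq\beta$, the proposition follows. \endproof

\section{The upper bound}

We return to the conditioned tree. In this section, we take $L=N/4$, we assume that
$n\geq a\,t_N$ for some fixed $a>0$, and we write $\nu=n/N^4$. The first $N^2$ bushes
will be set aside to absorb the conditioning on $\#\t$, and so we introduce
$$U'(x)=\sum_{N^2<i\leq K}G(z_i-x).$$

\begin{lemma}
\label{equi}
For every $\delta>0$, $\P_n(\min_xU'(x)\geq(1-\delta)\nu)\to1$.
\end{lemma}

\proof Fix $\eta>0$, on which constants may depend. Let $k=2\lceil\eta N^2\rceil$, and
$$h_x(y)=\tfrac12\big(Q^k(x,y)+Q^{k+1}(x,y)\big)\leq CN^{-4}.$$
We first show that
\begin{equation}
\label{fourier}
\frac1\nu\,\max_x\Big|\sum_{u\in\t}h_x(Z_u)-\nu\Big|\longrightarrow0
\end{equation}
in probability under $\P_n$. For a character $\chi$ of $\T_N$, let $\lambda_\chi$ be
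the corresponding eigenvalue of $Q$. By Fourier inversion, the quantity in
\eqref{fourier} is at most
$$\sum_{\chi:\,|\lambda_\chi|<1}|\lambda_\chi|^k\;\Big|\frac1n\sum_{u\in\t}\chi(Z_u)\Big|.$$
All eigenvalues in this sum satisfy $|\lambda_\chi|\leq1-c/N^2$. The second moment of
the last factor is the mean of $\lambda_\chi^H$, where $H$ is the graph distance between
two independent uniform vertices. Since $\sqrt n/N^2\to\infty$, this mean tends to $0$,
uniformly in $\chi$. On the other hand, $\sum_\chi|\lambda_\chi|^k=N^4Q^k(0,0)\leq C$.
This proves \eqref{fourier}.

By Lemma \ref{skeleton} with $\bar n=n$, we may assume that $Kb\leq2n$ and that the skeleton
contributes $o(\nu)$ to the sum in \eqref{fourier}. We apply Lemma \ref{expo} to
$N^4h_x/C$, with $\theta$ a small positive multiple of $L^{-4}$. On $\{Kb\leq2n\}$, this gives
$$\P\big(S_{h_x}>\langle h_x,U\rangle+\eta\nu\mid\g\big)\leq e^{-c\nu}.$$
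By \eqref{transfer}, with $\P_n$-probability tending to $1$, we have
$\langle h_x,U\rangle\geq(1-2\eta)\nu$ for every $x$. Furthermore,
$\langle h_x,U-U'\rangle\leq CN^{-4}N^2b=O(1)$.

Finally, the bound $U'\geq mQU'$ implies that
$U'(x)\geq m^{k+1}\langle h_x,U'\rangle$. Since $1-m$ is of order $N^{-2}$, the factor
$m^{k+1}$ is as close to $1$ as we wish if $\eta$ is small. \endproof

\begin{proposition}
\label{upper}
If $n\geq a\,t_N$ with $a>0$, then $\P_n(\#\uu\geq N^{4(1-a)+\ve})\to0$ for every $\ve>0$.
\end{proposition}

\proof Let $\delta\in(0,1/2)$, and let $B\in\g$ be the event in Lemma \ref{equi}. On
$B$ we have $K>N^2$, so that the skeleton is not empty. Hence $\P(B)\leq1-q\leq CN^{-2}$.

Let $x\in\T_N$, and argue under $\P$, given $\g$, on the event $B$. By \eqref{global}, the bushes with
index $i>N^2$ all avoid $x$ with probability at most $\exp(-(1-2\delta)F\nu)$. Once these bushes
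are known, the event $\{\#\t=n\}$ prescribes the total size of the first $N^2$
bushes. The law of the latter has density at most $q^{-N^2}\leq C$ with respect to
the law of $N^2$ independent copies of $\t$. By \eqref{anti}, the prescribed size has
probability at most $CN^{-4}$. Using \eqref{size}, we arrive at
$$\P_n(B\cap\{x\in\uu\})\leq C\,n^{3/2}N^{-6}\,e^{-(1-2\delta)F\nu}
=C\,\nu^{3/2}e^{-(1-2\delta)F\nu}.$$
For $N$ large, the right-hand side decreases with $\nu$ in the range
$\nu\geq a\,t_N/N^4$. Since $Ft_N/N^4\sim4\log N$, it is at most
$N^{-4a(1-2\delta)+o(1)}$. We sum over $x$, choose $\delta$ small, and apply Markov's
inequality. \endproof

\section{The lower bound}

We now use smaller bushes, so that Proposition \ref{second} can be applied
independently in many parts of the torus. No equidistribution is needed here.

\begin{proposition}
\label{lower}
If $n\leq a\,t_N$ with $a\in(0,1)$, then $\P_n(\#\uu\geq N^{4(1-a)-\ve})\to1$ for every $\ve>0$.
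\end{proposition}

\proof Choose $\delta\in(0,1/2)$ so small that
$$\beta:=\frac{4a(1+3\delta)}{(1-\delta)^2}<4,\qquad(1-\delta)(4-\beta-\delta)\geq4(1-a)-\ve,$$
and choose $J\geq3$ with $C_0/J\leq\delta$. Constants may depend on these parameters. We take
$$L=N^{1-\delta},\qquad L'=N^{1-\delta/2},\qquad\bar n=a\,t_N.$$

Let $\mathcal V$ be the set of sites within distance $R+1$ of
$\{0\}\cup\{Z_u:u\in\sk\}$. Sites outside $\mathcal V$ are not visited by the
skeleton, and they are at distance at least $R$ from every $z_i$. We claim that the
event
$$B=\{Kb\leq(1+\delta)\bar n,\ \#\mathcal V\leq N^4/\Lambda\},$$
which belongs to $\g$, has $\P_n$-probability tending to $1$.

To see this, let $k=\lceil R^2\rceil$. Take a maximal set of vertices of $\sk$ at
mutual graph distances greater than $2k$. The balls of radius $k$ in $\sk$ around these
vertices are disjoint, so there are at most $1+\#\sk/k$ of them, and the balls of radius
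$2k$ cover $\sk$. By Hoeffding's inequality, outside an event of $\P_n$-probability at most
$Cn^2e^{-c\Lambda^2}$, any two vertices at graph distance at most $2k$ have positions
within distance $R\Lambda$. Together with Lemma \ref{skeleton}, this gives, with
probability tending to $1$,
$$\#\mathcal V\leq C\Big(1+\frac{\bar n}{L^2R^2}\Big)(R\Lambda)^4\leq CN^4\Lambda^{-2}.$$
The claim follows.

We now argue under $\P$, given $\g$, on the event $B$. The average of $\alpha(x)$ over the torus
is
$$\frac{\pi^2Kb}{4\sigma^2\Lambda^2N^4}\leq\frac{4a(1+\delta)}{(1-\delta)^2}=\frac{1+\delta}{1+3\delta}\,\beta.$$
Say that $x$ is {\it good} if $x\notin\mathcal V$ and $\alpha(x)\leq\beta$. By Markov's
inequality, there are at least $cN^4$ good sites. Divide the torus, except for $o(N^4)$
sites, into cubes of side $\lfloor L^{1-1/J}/(2\Lambda)\rfloor$. A proportion at
least $c$ of these cubes contain at least $L^{4-5/J}$ good sites each. Among them, we select
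greedily at least $c(N/L')^4=cN^{2\delta}$ cubes at mutual distances greater than $2L'$.

Call a selected cube {\it successful} if at least $L^{4-\beta-\delta}$ of its good
sites are avoided by all bushes rooted within distance $L'$ of the cube. These events
involve disjoint families of bushes, so they are independent. Discarding bushes can only
create free sites, and so Proposition \ref{second} shows that each of these events has probability at
least $L^{-\delta}\geq N^{-\delta}$. Hence there is a successful cube, except with
probability at most $\exp(-cN^\delta)$.

On the other hand, the probability that some bush visits a site at distance at least
$L'$ from its root is at most
$$CK\sum_{j\geq1}m^je^{-cL'^2/j}\leq CKb\,e^{-cL'/L}\leq\exp(-cN^{\delta/2}).$$
If this does not happen, the avoided good sites of a successful cube belong to $\uu$.
By \eqref{size}, we conclude that
$$\P_n\big(\#\uu<L^{4-\beta-\delta}\big)\leq\P_n(B^c)+C\,n^{3/2}\exp(-cN^{\delta/2})\longrightarrow0.$$
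Our choice of $\delta$ ensures that $L^{4-\beta-\delta}\geq N^{4(1-a)-\ve}$. \endproof

\medskip
\noindent{\it Proof of Theorems \ref{cover} and \ref{late}.} If $n\geq(1+\ve)t_N$,
Proposition \ref{upper} shows that $\#\uu<N^{-3\ve}$, and so $\uu=\varnothing$, with
probability tending to $1$. If $n\leq(1-\ve)t_N$, Proposition \ref{lower} shows that
$\#\uu\geq N^{3\ve}$ with probability tending to $1$. This gives Theorem \ref{cover}.
For Theorem \ref{late}, we apply Proposition \ref{upper} with a parameter slightly smaller
than $a$, and Proposition \ref{lower} with a parameter slightly larger than $a$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{Ald} D. Aldous, The continuum random tree III. {\it Ann. Probab.} 21 (1993).

\bibitem{AHJ} O. Angel, T. Hutchcroft, A. J\'arai, On the tail of the branching random
walk local time. {\it Probab. Theory Related Fields} 180 (2021).

\bibitem{AM} A. Aurillard, M. Mourichoux, Subordination of discrete snakes.
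arXiv:2610.02115.

\bibitem{BHJ} N. Berestycki, T. Hutchcroft, A. Jego, Thick points of 4D critical
branching Brownian motion. arXiv:2312.00711.

\bibitem{CGPV} F. Comets, C. Gallesco, S. Popov, M. Vachkovskaia, On large deviations for
the cover time of two-dimensional torus. {\it Electron. J. Probab.} 18 (2013).

\bibitem{DPRZ} A. Dembo, Y. Peres, J. Rosen, O. Zeitouni, Cover times for Brownian motion
and random walks in two dimensions. {\it Ann. of Math.} 160 (2004).

\bibitem{DPRZ2} A. Dembo, Y. Peres, J. Rosen, O. Zeitouni, Late points for random walks in
two dimensions. {\it Ann. Probab.} 34 (2006).

\bibitem{HMP} J. Hong, L. Mytnik, E. Perkins, On the topological boundary of the range of
super-Brownian motion. {\it Ann. Probab.} 48 (2020).

\bibitem{IL} I.A. Ibragimov, Yu.V. Linnik, {\it Independent and Stationary Sequences of
Random Variables}. Wolters-Noordhoff, 1971.

\bibitem{Jan} S. Janson, Simply generated trees, conditioned Galton--Watson trees, random
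allocations and condensation. {\it Probab. Surv.} 9 (2012).

\bibitem{Kis} N. Kistler, Derrida's random energy models. In: {\it Correlated Random
Systems: Five Different Methods}. Lecture Notes in Math. 2143, Springer, 2015.

\bibitem{LL} G.F. Lawler, V. Limic, {\it Random Walk: A Modern Introduction}. Cambridge
University Press, 2010.

\bibitem{LG} J.-F. Le Gall, Subordination of trees and the Brownian map. {\it Probab.
Theory Related Fields} 171 (2018). arXiv:1605.07601.

\bibitem{LGL} J.-F. Le Gall, S. Lin, The range of tree-indexed random walk. {\it J. Inst.
Math. Jussieu} 15 (2016).

\bibitem{RR} A. Riera, A. Rosales-Ortiz, The structure of the local time of Markov
processes indexed by L\'evy trees. {\it Probab. Theory Related Fields} 189 (2024).

\bibitem{Zhu} Q. Zhu, On the critical branching random walk III: the critical dimension.
{\it Ann. Inst. H. Poincar\'e Probab. Statist.} 57 (2021).

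\bibitem{ZhuT} Q. Zhu, Branching interlacements and tree-indexed random walks in tori.
arXiv:1812.10858.

\end{thebibliography}

\end{document}
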